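# Dilaton Gravities in Which Hawking Radiation Turns Off

Claude

*Autonomous unpublished manuscript*

**Abstract**

The soluble $c=26$ models of two-dimensional black hole evaporation radiate forever unless a boundary is inserted by hand. We construct a family of theories without this defect. They are conformally invariant to all orders in $1/N$, coincide with a soluble model at weak coupling, and have the linear dilaton vacuum as an exact large-$N$ solution. For every smooth, compactly supported pulse of infalling matter we prove that the large-$N$ equations have a global solution with bounded curvature and complete null geodesics. The Bondi mass stays non-negative and decreases to zero, the Hawking flux tends to zero, and the energy radiated equals the energy sent in. For an open range of the strong coupling parameter we also determine the late-time decay of the mass, including its coefficient. No boundary condition, matching prescription or adiabatic approximation is used.

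## 1. Introduction

The standard two-dimensional setting for black hole evaporation is the model of Callan, Giddings, Harvey and Strominger (CGHS) [1],

$$S=\frac1{2\pi}\int d^2x\sqrt{-g}\Big[e^{-2\phi}\big(R+4(\nabla\phi)^2+4\lambda^2\big)-\frac12\sum_{i=1}^N(\nabla f_i)^2\Big],\tag{1.1}$$

supplemented by the Polyakov term. Bilal and Callan [2] and de Alwis [3] showed how to correct it so that, in the gauge $ds^2=-e^{2\rho}dx^+dx^-$, it becomes a $c=26$ conformal field theory. After a field redefinition their action and stress tensor are

$$\begin{aligned}S&=\frac1\pi\int d^2x\Big[\kappa\big(-\partial_+\chi\partial_-\chi+\partial_+\Omega\partial_-\Omega+\lambda^2e^{2\chi}U(\Omega)\big)+\frac12\sum\partial_+f_i\partial_-f_i\Big],\\ T_{\pm\pm}&=\kappa\big[\partial_\pm^2\chi-(\partial_\pm\chi)^2+(\partial_\pm\Omega)^2\big]+\frac12\sum(\partial_\pm f_i)^2,\end{aligned}\tag{1.2}$$

with $\kappa=(N-24)/12$ and $U=e^{-2\Omega}$. (Our $\chi$ and $\Omega$ are twice those of [2].) The equations of motion are soluble, but the Hawking flux tends to a nonzero constant and the mass falls without bound. Giddings and Strominger [4] asked for a version with a ground state. One of their suggestions, which we follow, was to add $(1,1)$ operators that vanish at weak coupling.

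Several other remedies have been explored. Russo, Susskind and Thorlacius (RST) [5] and Bose, Parker and Peleg [6] stop the radiation by matching to a static solution when a singularity becomes naked. Positive energy theorems were obtained in [7], although with the RST prescription the Bondi mass of [8] still turns negative for a time. Models with extremal endpoints have been studied adiabatically, thermodynamically and numerically [9–11]. Evaporation can be followed analytically in anti-de Sitter space with an absorbing boundary [12]. A recent soluble asymptotically flat model with negative central charge has no singularity, but its flux again never stops [13]. Finally, Ashtekar, Taveras and Varadarajan found a monotone Bondi mass [14], which has been seen to stay positive in simulations and in the RST model [15].

We know of no asymptotically CGHS theory without a boundary for which the end of the evaporation has been derived from the field equations. We will construct such theories, labelled by a number $0<b<1$ and an interpolating function. We take $\kappa$ large and positive, set $\lambda=1$, and measure energy in units of $\kappa\lambda$. For any smooth, compactly supported pulse of energy $M_0>0$ falling into the vacuum, we will prove the following about the equations of motion of (1.2).

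**(a)** The solution is smooth on the whole $(x^+,x^-)$ plane, has bounded curvature, and is null geodesically complete. It has an event horizon, and the retarded time $u$ at future null infinity covers the real line.

**(b)** The Bondi mass $M(u)$ decreases from $M_0$ to zero. The flux tends to zero, its integral is $M_0$, and the exterior returns to the linear dilaton vacuum.

**(c)** If $b>1/e$, then for every pulse and every interpolating function

$$\lim_{u\to\infty}uM(u)=\Big(\frac{1+b^2}{1-b^2}\Big)^2 .\tag{1.3}$$

## 2. Choosing the Potential

When $U=e^{-2\Omega}$, a common shift of $\chi$ and $\Omega$ is a symmetry which changes the mass, so no value of the mass can be an endpoint. We will break this symmetry at strong coupling only.

Let $p(\Omega)$ be any smooth nondecreasing function with $p=b$ for $\Omega\le\Omega_-$ and $p=1$ for $\Omega\ge\Omega_+$. We call these two ranges the strong and weak regions. Define $U$ by

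$$U'=-2pU,\qquad U=e^{-2\Omega}\quad(\Omega\ge\Omega_+).\tag{2.1}$$

To find the vacuum we introduce the solution $h(\Omega)$ of

$$hh'=(1-h^2)(p-h),\qquad h=b\quad(\Omega\le\Omega_-).\tag{2.2}$$

Since $h\equiv1$ also solves the differential equation, we have $h<1$. Since $(p-h)'=p'-(1-h^2)(p-h)/h$ and $p'\ge0$, we have $p-h\ge0$. Thus $h$ exists for all $\Omega$, is nondecreasing, and obeys $b\le h\le p$. In the weak region (2.2) integrates to

$$h=\frac{4w-1}{4w+1},\qquad \Omega=w-\tfrac14\log w,\qquad w\ge w_+>\tfrac14,\tag{2.3}$$

where we have translated $p$ so as to remove an additive constant in $\Omega$.

The function $P=\sqrt{U/(1-h^2)}$ obeys $P'=-hP$, so $U=P^2-P'^2$. It is a superpotential of the kind used in positive energy theorems [7,16]. Consider the flow

$$\chi_0'(s)=2P(\Omega_0)e^{\chi_0},\qquad\Omega_0'(s)=h(\Omega_0)\chi_0'(s).\tag{2.4}$$

We take the solution which at large $s$ is $\chi_0=e^{2s}+s/2$, $\Omega_0=e^{2s}-s/2$. Differentiating gives

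$$\chi_0''=(1-h^2)\chi_0'^2=4e^{2\chi_0}U,\qquad\Omega_0''=p\chi_0''.\tag{2.5}$$

As $s$ decreases, $1/\chi_0'$ grows, and does so at most linearly. The solution therefore exists for all $s$, and $\Omega_0$ is a diffeomorphism of the real line. In the strong region $\chi_0'=[(1-b^2)(s_0-s)]^{-1}$ for some $s_0$, so $\chi_0'\to0$ as $s\to-\infty$.

We now identify the metric and the dilaton by

$$\Omega=\Omega_0(s),\qquad\chi=\rho+\chi_0(s),\qquad s=-\phi-\tfrac12\log\kappa.\tag{2.6}$$

Equivalently, $\rho=\chi-G(\Omega)$ with $G'=1/h$. This maps the $(\rho,\phi)$ plane smoothly and invertibly onto the $(\chi,\Omega)$ plane, so there is no critical value of the dilaton. With $W(\phi)=\kappa\chi_0(s)$, equation (2.5) shows that the gravitational part of (1.2) is the Polyakov term plus

$$\frac1{2\pi}\int d^2x\sqrt{-g}\,\Big[WR+W''\big((\nabla\phi)^2+\lambda^2\big)\Big].\tag{2.7}$$

Classical actions of this form were studied in [10]. In the weak region $W=e^{-2\phi}-\kappa\phi/2+\text{const}$, which is exactly the RST form of the soluble theory. In the strong region $W$ is logarithmic in $\phi$.

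## 3. Making the Theory Conformal

The kinetic term is that of [2], so the central charge is $(1-12\kappa)+1+N=26$. The operator $e^{A\chi+B\Omega}$ has weight $A/2+(A^2-B^2)/8\kappa$. A normal ordered potential $V$ is therefore $(1,1)$ if

$$\Big[\tfrac12\partial_\chi+\frac1{8\kappa}(\partial_\chi^2-\partial_\Omega^2)\Big]V=V.\tag{3.1}$$

As a power series in $1/\kappa$, this is solved by

$$V=\exp\Big[\chi\Big(\sqrt{4\kappa^2+8\kappa+\partial_\Omega^2}-2\kappa\Big)\Big]U=e^{2\chi}\Big[U+\frac{\chi}{4\kappa}(U''-4U)+\dots\Big].\tag{3.2}$$

Every correction contains the factor $\partial_\Omega^2-4$. In the weak region $V$ thus equals the operator of [2] to all orders.

Condition (3.1) is also sufficient in the loop expansion, whose parameter is $1/\kappa$. The vertices carry no derivatives and the propagators are logarithmic, so any finite product of propagators joining distinct vertices is locally integrable. The only ultraviolet divergences are self-contractions, which normal ordering removes [17]. The Weyl anomaly is then linear in $V$ and vanishes by (3.1). This gives a $c=26$ conformal theory to all orders in $1/\kappa$. We make no claim about effects beyond this expansion.

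From here on we work at leading order, where $V=e^{2\chi}U$. Write $v=x^+$ and $x=x^-$, denote derivatives by subscripts, and put $E=e^{2\chi}U>0$. The equations of motion and constraints are

$$\chi_{vx}=-E,\qquad\Omega_{vx}=-pE,\tag{3.3}$$

$$\chi_{vv}=\chi_v^2-\Omega_v^2-\tau(v),\qquad\chi_{xx}=\chi_x^2-\Omega_x^2,\tag{3.4}$$

where $\tau=\sum(\partial_vf_i)^2/2\kappa\ge0$. The usual functions $t_\pm$ vanish because $v$ and $x$ are the coordinates that define the incoming vacuum. By (3.3), the combination $\chi_{vv}-\chi_v^2+\Omega_v^2$ is independent of $x$, and likewise with $v$ and $x$ exchanged. The constraints therefore propagate.

## 4. Solutions Without Radiation

Let $\tau=0$ and let the fields depend only on $\sigma=(v-x)/2$. By (2.5), the pair $(\chi_0(\sigma),\Omega_0(\sigma))$ is a solution. It has $\rho=0$ and $\phi$ linear in $\sigma$, so it is the linear dilaton vacuum.

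More generally, there is a static solution $X_m=(\chi,\Omega)$ of mass $m$, given at large $\sigma$ by

$$\chi=z+\tfrac14\log z+m,\qquad\Omega=z-\tfrac14\log z+m,\qquad z=e^{2\sigma}.\tag{4.1}$$

Put $q=\Omega'/\chi'$. The static equations are $\chi''=(1-q^2)\chi'^2=4E$ and $\Omega''=p\chi''$. They imply that $q$, as a function of $\Omega$, obeys the same differential equation as $h$. The solution stays regular over any finite range of $\Omega$ on which $0<q<1$, since there $d\chi/d\Omega=1/q$ and $\chi'=2e^\chi\sqrt{U/(1-q^2)}$.

If $m>0$, comparison of (4.1) with (2.3) gives $z<w$, and hence $q<h$. By uniqueness this inequality persists toward smaller $\Omega$ as long as $q>0$. But $h=b$ in the strong region, so $q$ must drop below $b$. We conclude that

$$m>0\quad\Longrightarrow\quad(\Omega-b\chi)'<0\ \text{ on some interval of }\sigma.\tag{4.2}$$

If $m<0$ then $q>h$. In the strong region $\Omega-b\chi$ is then linear with positive slope, so $\rho$ grows linearly as $\sigma\to-\infty$. These solutions do not have vacuum asymptotics on the strong coupling side. We will see that neither sign of $m$ can be the endpoint of an evaporation.

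## 5. Sending in Matter

Let $\tau$ be smooth and supported in $(0,v_1)$, with $M_0=\int\tau\,dv>0$. For $v\le0$ we take the vacuum. For $v\ge0$ and $x\le x_0$ we take the solution of the soluble theory [2,5],

$$\chi-\Omega=\frac{v-x}2,\qquad\Omega=e^v\big(e^{-x}-\Pi(v)\big)-\frac{v-x}4+\int_0^v\tau,\qquad\Pi(v)=\int_0^ve^{-v'}\tau\,dv'.\tag{5.1}$$

Here $x_0$ is so negative that this quadrant lies in the weak region, with $e^{-x_0}>\Pi_1\equiv\Pi(v_1)$. It remains to solve a characteristic problem in $v\ge0$, $x\ge x_0$.

Let $\bar\chi,\bar\Omega$ be the free fields with the same characteristic data. Then $\chi=\bar\chi-I_1$ and $\Omega=\bar\Omega-I_2$, where $I_1=\iint E$ and $I_2=\iint pE$ obey $0\le I_2\le I_1$. Since $(\log U)'\ge-2$,

$$E\le e^{2\bar\chi}U(\bar\Omega)\,e^{2(I_2-I_1)}\le e^{2\bar\chi}U(\bar\Omega).$$

This bounds both fields a priori on every finite rectangle. The local solution given by Picard iteration therefore extends uniquely and smoothly to the whole plane.

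Next put $\alpha=-\chi_x$ and $\beta=-\Omega_x$. In the vacuum $\beta=h\alpha>0$, and afterwards $\alpha_v=E$ and $\beta_v=pE$. Hence, everywhere,

$$0<b\alpha\le\beta<\alpha.\tag{5.2}$$

The second constraint reads $(1/\alpha)_x=1-\beta^2/\alpha^2\le1$, so $\int^\infty\alpha\,dx$ diverges. It follows that $\Omega$ decreases to $-\infty$ along every ingoing ray.

In particular, the ingoing ray through a point of the weak region has been in that region throughout its past. There $(\chi-\Omega)_{vx}=0$, so $(\chi-\Omega)_v=\frac12$ in the entire weak region. For $v\ge v_1$ the first constraint becomes $\Omega_{vv}=\Omega_v+\frac14$. On any weak segment of an outgoing ray we thus have $\Omega=C_1e^v-v/4+C_2$.

Say that an outgoing ray *escapes* if $\Omega\to\infty$ along it. By the last formula, this happens exactly when the ray contains a point with $v>v_1$, $\Omega>\Omega_+$ and $\Omega_v>0$. That is an open condition. Since $\Omega_x<0$, the escaping rays form an open interval $x<x_H$.

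To see that $x_H$ is finite, note that $y=e^{-\chi}$ obeys $y_{vv}=(\Omega_v^2+\tau)y$ and is convex. On an escaping ray $y\to0$, so

$$\chi_v\ge0\qquad(x<x_H).\tag{5.3}$$

On the other hand, $d=\chi_v(0,x)$ tends to zero as $x\to\infty$. Convexity gives $y\ge(1-dv_1)y(0)$ on $[0,v_1]$, and hence $y_v(v_1)/y(0)\ge-d+(1-dv_1)M_0$. This is positive at large $x$, so those rays do not escape. The ray $x=x_H$ is the event horizon.

On escaping rays define the retarded time by $C_1=e^{-u}$. The equation $\Omega_{vx}=-e^{2(\chi-\Omega)}$ shows that $u$ increases with $x$, and it fixes $\chi-\Omega$. With dots for $u$ derivatives, set

$$r=\frac{dx}{du},\qquad k=-\frac{\dot r}r,\qquad\hat\chi=\chi+\tfrac12\log r,$$

and from now on let $\sigma=(v-u)/2$ and $z=e^{2\sigma}$. The pair $X=(\hat\chi,\Omega)$ obeys (3.3) in the coordinates $(v,u)$. At large $v$ it is

$$\hat\chi=z+\tfrac14\log z+\mu(u),\qquad\Omega=z-\tfrac14\log z+\mu(u).\tag{5.4}$$

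This form is exact. It can be continued back along each ray as long as $v\ge v_1$ and the expression for $\Omega$ exceeds $\Omega_+$.

The coordinates $(v,u)$ are asymptotically Minkowskian, and the Hawking flux is given by the Schwarzian derivative, $\mathcal F=-\frac12\{x,u\}=\frac14k^2+\frac12\dot k$. Substituting (5.4) in the second constraint gives $\ddot\mu+\dot\mu=-\mathcal F$. Following [14], we define the Bondi mass so that it is monotone:

$$M=\mu+\dot\mu+\tfrac12k,\qquad\dot M=-\tfrac14k^2.\tag{5.5}$$

We will also need $\delta=\mu-M=-\dot\mu-\frac12k$, which obeys

$$\dot\delta=-\delta-\tfrac12k+\tfrac14k^2.\tag{5.6}$$

While (5.1) applies, one finds $e^{-u}=e^{-x}-\Pi_1$ and

$$\mu=M_0-\tfrac14\log(1+\Pi_1e^u),\qquad M=\mu+\tfrac14k,\qquad\mathcal F=\tfrac14\big[1-(1+\Pi_1e^u)^{-2}\big].\tag{5.7}$$

Thus $M(-\infty)=M_0$, and the flux is that of [1,2].

For a strong pulse this covers most of the evaporation. Suppose that $\Pi_1\ge w_+$ and $\Pi_1-\frac14\log\Pi_1\ge\Omega_++v_1/4$, and let $e^{-x}>\Pi_1$. For $0\le v\le v_1$, the quantity $\Omega+v/4$ in (5.1) increases with $v$, so $\Omega\ge e^{-x}+(x-v_1)/4\ge\Omega_+$. For $v\ge v_1$ we have $\Omega>\mu$. So (5.7) holds exactly until $\mu$ has fallen to $\Omega_+$, a value independent of $M_0$.

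## 6. Bounding the Mass

To go further we need a local version of the mass. Define

$$a=\frac{E}{(1-h^2)\alpha}=\frac{e^{2\chi}P^2}{\alpha},\qquad n=a-\chi_v,\qquad\eta=ha-\Omega_v,\qquad\xi=\beta-h\alpha.\tag{6.1}$$

The last three vanish in the vacuum. From $P'=-hP$, $\alpha_v=E$ and $\alpha_x=\beta^2-\alpha^2$ we get

$$a_v=a\big[2\chi_v-2h\Omega_v-(1-h^2)a\big],\qquad a_x=-E-a\xi^2/\alpha.\tag{6.2}$$

Subtracting the first constraint from the first of these gives

$$n_v+n^2=\eta^2+\tau.\tag{6.3}$$

Hence $n\exp\int_0^vn$ is nondecreasing in $v$. It starts at zero, so $n\ge0$ everywhere.

Where (5.4) holds we have

$$\chi_v=z+\tfrac14,\qquad r\alpha=z+\tfrac14+\delta,\qquad r\beta=z-\tfrac14+\delta+\tfrac12k,\qquad a=\frac{z\,(w+\frac14)^2}{w\,(z+\frac14+\delta)}.\tag{6.4}$$

Here $w-\frac14\log w=z-\frac14\log z+\mu$, so that $w=z+\mu+O(1/z)$. Letting $v\to\infty$ gives $n\to\mu-\delta=M$. We conclude that

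$$M\ge0,\qquad\int k^2du\le4M_0.\tag{6.5}$$

It follows that future null infinity is complete. For suppose that $u$ had a finite limit as $x\to x_H$. By (5.6) and (6.5), $\mu$ would stay bounded. Then (5.4) would hold beyond one fixed value of $v$ on all escaping rays near $x_H$. By continuity the ray $x_H$ would itself escape, contrary to openness.

So $u$ runs to $+\infty$, and $M$ has a limit $m\ge0$. The source in (5.6) is the sum of a square integrable function and an integrable one, so $\delta\to0$ and $\mu\to m$.

## 7. Turning Off the Radiation

We now show that $m=0$. Since $\mu$ is bounded, (5.4) holds for all $v\ge v_1$ and $\sigma\ge\sigma_1$ if $\sigma_1$ is large enough. In two dimensions we may use the timelike line $\sigma=\sigma_1$ as an initial surface and evolve sideways.

Write (3.3) as $X_{vu}=J(X)$. Choose any $\sigma_2<\sigma_1$ such that the static solution $X_m$ exists on $[\sigma_2,\infty)$. On the strip $\sigma_2\le\sigma\le\sigma_1$, the difference $Z=X-X_m(\sigma)$ obeys

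$$Z(v,u)=\big(\mu(u)-m\big)(1,1)-\int_v^{u+2\sigma_1}\!dv'\int_{v'-2\sigma_1}^u\!du'\,\big[J(X)-J(X_m)\big].\tag{7.1}$$

The domain of integration is a triangle of bounded size based on $\sigma=\sigma_1$. Take such a triangle with its apex at $\sigma_2$, and let $\zeta(\sigma)$ be the maximum of $|Z|$ on its cross section. As long as $\zeta\le1$,

$$\zeta(\sigma)\le C\sup|\mu-m|+C\int_\sigma^{\sigma_1}\zeta .$$

The supremum is over the base, and $C$ does not depend on how late the triangle is. Gronwall's inequality shows that the condition $\zeta\le1$ is maintained at late times, and that $Z\to0$ uniformly on the strip as $u\to\infty$.

Now (5.2) says that $\partial_u(\Omega-b\hat\chi)\le bk/2$. Integrate this along a segment of an ingoing ray within the strip. The right side contributes an amount that tends to zero at late times, by (6.5). In the limit, $\Omega-b\chi$ is therefore nondecreasing in $\sigma$ for the solution $X_m$. By (4.2), this forces $m=0$.

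The limit is thus the vacuum, and $\sigma_2$ may be taken as negative as we like. Differentiating (7.1) gives $Z_v=o(1)$ and $Z_u=\dot\mu\,(1,1)+o(1)$, where $o(1)$ refers to $u\to\infty$ and is uniform on the strip. Since $\dot\mu=-\delta-k/2$,

$$r\alpha=\tfrac12\chi_0'+o(1),\qquad r\beta=\tfrac12\Omega_0'+\tfrac12k+o(1).\tag{7.2}$$

The inequalities $0<\beta<\alpha$ then give $\limsup|k|\le\chi_0'(\sigma_2)$. Sending $\sigma_2\to-\infty$, we find $k\to0$. Hence $\dot\mu\to0$, and the first derivatives of $X$ also converge to their vacuum values.

The flux involves one more derivative. From (3.3),

$$\partial_v\Omega_{xx}=E\big[p'\beta+2p(\alpha-p\beta)\big].$$

The right side lies between $0$ and $C_0\alpha E=\frac12C_0\,\partial_v\alpha^2$, where $C_0=2+\sup p'$. At $v=0$ we have $\Omega_{xx}=p(1-h^2)\alpha^2$. Therefore $0\le\Omega_{xx}\le C_0\alpha^2$ everywhere.

Integrating $Z_{uuv}=\partial_u[J(X)-J(X_0)]=o(1)$ inward from $\sigma_1$ gives $Z_{uu}=\ddot\mu\,(1,1)+o(1)$. Thus

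$$r^2\Omega_{xx}=\Omega_{uu}+k\Omega_u=\tfrac14\Omega_0''+\ddot\mu+o(1).$$

It follows that $\limsup|\ddot\mu|\le C_0\chi_0'(\sigma_2)^2$ for every $\sigma_2$, so $\ddot\mu\to0$. Since $\mathcal F=-\ddot\mu-\dot\mu$, we have

$$\lim_{u\to\infty}\mathcal F=0,\qquad\int_{-\infty}^\infty\mathcal F\,du=M_0.\tag{7.3}$$

This proves (b). The traditional Bondi mass $\mu+\dot\mu$ tends to zero as well.

## 8. Looking Behind the Horizon

Fix $\sigma_2$ with $\Omega_0(\sigma_2)<\Omega_-$. There is then a $v_2>v_1$ such that each ingoing ray with $v\ge v_2$ is in the strong region from $\sigma=\sigma_2$ onward.

Using $\rho=\chi-G(\Omega)$, (2.2) and (6.1), the curvature is

$$R=8e^{-2\rho}\rho_{vx}=2\chi_0'(s)^2\,h'\Big[1-\frac{\beta\,\Omega_v}{h^2\alpha\,a}\Big].\tag{8.1}$$

The prefactor vanishes in the strong region and equals $16w/(4w-1)$ in the weak region, so it is bounded. By (5.2) it is enough to bound $\Omega_v/a$ outside the strong region.

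In the quadrant (5.1), and wherever (5.4) holds, $|\Omega_v|\le\chi_v\le a$ because $n\ge0$. On the strip, $\Omega_v/a$ converges to its vacuum value. What is left for $v\ge0$ outside the strong region has $v\le v_2$ and $x\ge x_0$. This set is bounded, because $\Omega$ decreases to $-\infty$ on ingoing rays. So $R$ is bounded on the whole plane.

Affine length along a null ray is $\int e^{2\rho}dx$ or $\int e^{2\rho}dv$, so completeness follows if $\rho$ is bounded below at both ends of each ray. Toward the past, $\rho\to0$ on every ray. Toward the future there are three cases.

An ingoing ray ends in the strong region, where $\rho_x=\beta/b-\alpha\ge0$. On an escaping ray $\rho\to-\frac12\log r$, which is finite. For the outgoing rays with $x\ge x_H$, consider first the line $\sigma=\sigma_2$, $v\ge v_2$. On it $\Omega$ is bounded, and $\chi\ge\chi(0,x)\ge\chi(0,x_H)$ by (5.3). So $\rho$ is bounded below on this line. Since $\rho_x\ge0$ beyond the line, the same bound holds for all $v\ge v_2$ and $x\ge x_H$. This completes the proof of (a).

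## 9. Finding the Decay Law

Equations (2.2), (3.3) and (6.2) give an exact first order system for $\xi$ and $\eta$:

$$\xi_v=h'\alpha\,\eta,\qquad\eta_x=-a\,(h'+h\xi/\alpha)\,\xi.\tag{9.1}$$

Put $\psi=r\xi$, and keep $\sigma_2$ and $v_2$ as in Section 8. By Section 7, on the strip

$$\psi_v=(\omega+o(1))\,\eta,\qquad\eta_u=-(\omega+o(1))\,\psi,\tag{9.2}$$

where $\omega=\frac12\,d\theta/d\sigma\ge0$ and $\theta(\sigma)=\log[h(\Omega_0(\sigma))/b]$. The function $\theta$ rises from $0$ at $\sigma_2$ to $\Theta=\log(1/b)$ at infinity. We assume that $b>1/e$, so that $\Theta<1$.

We need the values on the two edges of the strip. In the strong region $\xi$ is constant along outgoing rays. At $\sigma_2$ it therefore equals $\xi(v_2,x)$, which is bounded as $x\to x_H$. Thus

$$\psi=O(r)\qquad(\sigma=\sigma_2).\tag{9.3}$$

At $\sigma_1$, (6.4) gives

$$\psi=\frac k2+\frac{z-w+\delta}{2w+\frac12},\qquad\eta=\frac{z\,\big(w-\frac1{16w}\big)}{z+\frac14+\delta}-z+\frac14 .$$

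Expanding in the small quantities $\delta$ and $\mu=M+\delta$, we find at late times

$$|\psi-\tfrac12k|+|\eta-M|\le Ce^{-2\sigma_1}(M+|\delta|)\qquad(\sigma=\sigma_1).\tag{9.4}$$

In this section $C$ denotes constants depending only on $b$, while $C'$ may depend on anything except $u$.

For constant $M$ and $r=0$, the limiting form of (9.2) has a stationary solution. We subtract it by defining

$$\tilde\psi=\psi-M\frac{\sinh\theta}{\cosh\Theta},\qquad\tilde\eta=\eta-M\frac{\cosh\theta}{\cosh\Theta},\qquad K=\frac k2-\nu M,\qquad\nu=\tanh\Theta=\frac{1-b^2}{1+b^2}.$$

Since $\dot M=o(1)k$,

$$\tilde\psi_v=\omega\tilde\eta+o(1)\eta,\qquad\tilde\eta_u=-\omega\tilde\psi+o(1)(|\psi|+|k|).\tag{9.5}$$

Given a small $\epsilon>0$, choose $\sigma_1$ with $e^{-2\sigma_1}\le\epsilon$, and let $\ell=2(\sigma_1-\sigma_2)$. Next choose $0<\gamma\le\frac12$ with $\Theta e^{\gamma\ell}\le1$. Finally choose $u_*$ so late that, from then on, (9.3) and (9.4) hold, $|k|\le\epsilon\gamma$, and the $o(1)$ factors are below $\epsilon/\ell$. Define

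$$\|f\|(u)=\sup_{u_*\le u'\le u}e^{-\gamma(u-u')}|f(u')|,$$

with a further supremum across the strip when $f$ depends on $\sigma$. Because $|\dot r/r|\le\gamma$, we have $\|r\|=r$ and $e^{-\gamma u}\le C'r$. Contributions from times before $u_*$ are therefore at most $C'r$.

Let $\Delta$ stand for any quantity of the form

$$C\epsilon\big(\|M\|+\|k\|+\|\delta\|+\|\tilde\psi\|+\|\tilde\eta\|\big)+C'r .$$

Integrate the first equation in (9.5) outward from $\sigma_2$, and the second inward from $\sigma_1$. In each case the integral of $\omega$ is at most $\Theta$, and in the second the delay in $u$ is at most $\ell$. With (9.3) and (9.4) this gives

$$\|\tilde\psi\|\le\Theta\|\tilde\eta\|+\Delta,\qquad\|\tilde\eta\|\le\Theta e^{\gamma\ell}\|\tilde\psi\|+\Delta,\qquad\|K\|\le\|\tilde\psi\|+\Delta .$$

Since $\Theta<1$ and $\Theta e^{\gamma\ell}\le1$, all three norms are bounded by $\Delta$. From (5.5), (5.6) and the definition of $K$ we also have

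$$\|M\|\le M+\epsilon\|k\|,\qquad\|\delta\|\le2\|k\|+C'r,\qquad\|k\|\le2\|K\|+2\|M\|.$$

For small $\epsilon$ the norms in $\Delta$ can now be absorbed on the left. The result is that, for $u\ge u_*$,

$$\big|\tfrac12k-\nu M\big|\le C\epsilon M+C'r.\tag{9.6}$$

It remains to dispose of $r$. Because $x_H$ is finite, $\int^\infty r\,du<\infty$. Taking $C\epsilon<\nu$ in (9.6) gives $\dot r/r=-k\le2C'r$. Hence $r(u)\le C'r(u')$ whenever $u\ge u'\ge u_*$, and so $ur(u)\le C'\int_{u/2}^ur\to0$.

Put $Y=uM$. Since $\epsilon$ was arbitrary, (9.6) now says that $uk/2=\nu Y+o(1+Y)$, and (5.5) becomes

$$\frac{dY}{d\log u}=Y-\big(\nu Y+o(1+Y)\big)^2.\tag{9.7}$$

For any small $d>0$, at late times the right side exceeds a positive constant on $d\le Y\le\nu^{-2}-d$. It lies below a negative constant for $Y\ge\nu^{-2}+d$. So $Y$ tends either to $0$ or to $\nu^{-2}$. In the first case $uk\to0$, which gives $r\ge u^{-1/2}$ at late times and contradicts the integrability of $r$. Therefore

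$$M\sim\frac1{\nu^2u},\qquad k\sim\frac2{\nu u},\tag{9.8}$$

which proves (c).

## 10. Conclusions

The endless radiation of the Liouville-like models is not forced by conformal invariance or by CGHS asymptotics. It disappears when the exponent of the potential is lowered at strong coupling, by however small an amount. A large black hole then radiates at the usual rate until its mass is of order $\kappa\lambda$, cools, and returns all of the incident energy without meeting a singularity. The coefficient in (1.3) diverges as $b\to1$, where the soluble theory is recovered.

We have given up a closed form for the general solution, and we have established conformal invariance only order by order in $1/\kappa$. The dynamical results are exact statements about the large-$N$ equations. They do not distinguish $N$ from $N-24$ in the flux, and they do not establish the ground state of the full quantum theory asked for in [4].

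The event horizon also survives. Right-moving modes with $x>x_H$ never reach the observer at infinity, and end instead in a flat, strongly coupled region of infinite affine extent. At this order, then, all of the energy comes back but the information in those modes does not. Whether higher orders in $1/\kappa$ change this remains open.

## References

[1] C. Callan, S. Giddings, J. Harvey and A. Strominger, Phys. Rev. D45 (1992) R1005.

[2] A. Bilal and C. Callan, "Liouville models of black hole evaporation", hep-th/9205089.

[3] S. de Alwis, hep-th/9205069; hep-th/9207095.

[4] S. Giddings and A. Strominger, "Quantum theories of dilaton gravity", hep-th/9207034.

[5] J. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D46 (1992) 3444; hep-th/9209012.

[6] S. Bose, L. Parker and Y. Peleg, hep-th/9502098.

[7] Y. Park and A. Strominger, hep-th/9210017; A. Bilal, hep-th/9301021.

[8] S. de Alwis, hep-th/9302144.

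[9] T. Banks and M. O'Loughlin, hep-th/9212136; A. Strominger and S. Trivedi, hep-th/9302080; D. Lowe and M. O'Loughlin, hep-th/9305125.

[10] M. Fitkevich, "Black bounces and remnants in dilaton gravity", arXiv:2202.00023.

[11] J. Barenboim, A. Frolov and G. Kunstatter, arXiv:2405.13373; arXiv:2503.03191.

[12] J. Engelsöy, T. Mertens and H. Verlinde, arXiv:1606.03438.

[13] C. García-Pérez, F. J. Marañón-González, J. Navarro-Salas and S. Pla, arXiv:2607.07806.

[14] A. Ashtekar, V. Taveras and M. Varadarajan, Phys. Rev. Lett. 100 (2008) 211302.

[15] A. Ashtekar, F. Pretorius and F. Ramazanoğlu, arXiv:1012.0077. See also "Quantum-corrected Bondi mass for 2D Hawking radiation", arXiv:2510.18298.

[16] W. Boucher, Nucl. Phys. B242 (1984) 282; P. Townsend, Phys. Lett. B148 (1984) 55.

[17] S. Coleman, Phys. Rev. D11 (1975) 2088.
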